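\documentclass{amsart}
\usepackage{amssymb,amsthm,mathtools,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\xra}{\xrightarrow}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Multiplicative lifts of Weyl group invariants]{On multiplicative lifts of Weyl group invariants to $H^*(BPU_n;\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
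\subjclass[2020]{55R35, 55R40, 55N91, 13A50}

\begin{abstract}
Let $T$ be a maximal torus of the projective unitary group $PU_n$, with Weyl group $W$. We show that the restriction homomorphism
\[H^*(BPU_n;\Z)\to H^*(BT;\Z)^W\]
has no section as graded rings if $n$ is divisible by a high enough power of a prime $p\ge5$. For $p\ge13$ the power $p^{2p-2}$ suffices. This answers a question of Crowley and Gu, and shows that Vistoli's splitting for prime $n$ does not extend to all $n$, even modulo nilpotent classes. The obstruction comes from a residue theorem over the cyclic subgroups of an elementary abelian subgroup of $W$.

We also show that the cochains of $BT$ are not $W$-equivariantly formal when the square of an odd prime divides $n$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G$ be a compact connected Lie group, let $T\subseteq G$ be a maximal torus with normalizer $N$, and let $W=N/T$. A characteristic class of $G$-bundles restricts on $T$ to an invariant polynomial, which gives a homomorphism of graded rings
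\[\rho_G\colon H^*(BG;\Z)\to H^*(BT;\Z)^W.\]
It is a rational isomorphism \cite{Borel}. Its kernel is therefore the torsion ideal $TH^*(BG)$, and its image is the quotient $FH^*(BG)$ in the extension
\begin{equation}\label{eq:ext}
0\to TH^*(BG)\to H^*(BG;\Z)\to FH^*(BG)\to0.
\end{equation}
To describe $H^*(BG;\Z)$ as an algebra over the invariants, one needs $\rho_G$ to be onto and \eqref{eq:ext} to split as a sequence of graded rings.

Surjectivity fails for some spin groups, by work of Feshbach \cite{Feshbach} and of Benson and Wood \cite{BW}. For $G=PU_n$ the results to date have been positive. Toda \cite{Toda} studied the mod $2$ problem for $n\equiv2\pmod4$ and $n=4$. Building on work of Vezzosi \cite{Vezzosi}, Vistoli constructed a canonical ring section of $\rho_{PU_p}$ for each odd prime $p$, and used it to present $H^*(BPU_p;\Z)$ as an algebra on two generators over the invariants \cite[Section 3]{Vistoli}. Fan computed the ring $H^*(BPU_4;\Z)$ \cite{Fan}, and Fan, Zha, Zhang and Zhong computed $H^*(BPU_n;\Z)$ as a ring in degrees at most $13$ \cite{FZZZ}.

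The main theorem of Crowley and Gu \cite{CG} asserts that $\rho_{PU_n}$ is onto for every $n$. They ask whether it always has a ring section, and they propose the construction of natural lifts of the invariants, or \emph{projective Chern classes} \cite[Sections 1, 4.1 and 4.3]{CG}. We answer the question in the negative. For a prime $p\ge5$, put
\[r(5)=38,\qquad r(7)=40,\qquad r(11)=42,\qquad r(p)=2p-2\quad\text{for }p\ge13.\]

\begin{theorem}\label{thm:main}
Let $p\ge5$ be a prime and suppose that $p^{r(p)}$ divides $n$. Then every graded subring of $H^*(BPU_n;\Z)$ which maps onto $FH^*(BPU_n)$ contains a torsion class which is not nilpotent.
\end{theorem}

The proof is outlined in Section~\ref{ss:outline}. We first record an immediate consequence and a companion result.

\begin{corollary}\label{cor:main}
For $n$ as in Theorem~\ref{thm:main}, neither $\rho_{PU_n}$ nor the quotient map $H^*(BPU_n;\Z)\to FH^*(BPU_n)$ has a section as graded rings. However one lifts a set of homogeneous generators of $FH^*(BPU_n)$, some relation among the generators fails for the lifts, even modulo nilpotent classes. \qed
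\end{corollary}

\begin{theorem}\label{thm:formal}
Let $p$ be an odd prime with $p^2\mid n$, and let $T$ be a maximal torus of $PU_n$. Then the map
\[\tau^{\le2p}C^*(BT;\F_p)\to H^{2p}(BT;\F_p)[-2p]\]
has no section in the derived category of $\F_pW$-modules.
\end{theorem}

Theorem~\ref{thm:formal} bears on the proof of surjectivity in \cite{CG}. The proof of \cite[Proposition 3.1]{CG} ends by splitting the projection $Z^{2i}(X)\to H^{2i}(X)$ from cellular cocycles to cohomology as a map of $W$-modules, for all $i$, where $X$ is an equivariant model of $BT$. For $i=p$ such a splitting would give the section excluded above. So that step cannot hold when $p^2\mid n$. This does not show that $\rho_{PU_n}$ fails to be onto, and we do not decide that question. Our proofs do not use the surjectivity of $\rho_{PU_n}$.

\subsection{A relation satisfied by all characteristic classes}\label{ss:outline}
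Let $r=r(p)$, and let $V=(\Z/p)^r\subset W=S_n$ act freely on $\{1,\dots,n\}$. For each subgroup $C\subset V$ of order $p$, a class $F$ on $B(T\rtimes V)$ can be restricted to the elementary abelian group $C\times T[p]^C$. The result is encoded by a polynomial $\Psi_C(F)$ in a generator $u$ of $H^2(C;\F_p)$, whose constant term is determined by $F|_T$. The proof of Theorem~\ref{thm:main} has three steps.

\begin{enumerate}
\item The polynomials $\Psi_C(F)$ satisfy a linear relation, which involves all $C$ and ties the coefficients of $u^{p(p-1)}$ to the constant terms (Corollary~\ref{cor:relation}).
\item There is a Weyl group invariant whose expansion at a generic fixed point of $V$ makes the constant terms contribute non-trivially to this relation (Proposition~\ref{prop:class}).
\item For a multiplicative choice of lifts, $\Psi_C(F)$ is obtained from its constant term by a change of coordinates which does not depend on $F$ (Proposition~\ref{prop:rigid}). No change of coordinates produces the coefficient required by (1) and (2).
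\end{enumerate}

The filtration that we use is the one behind Toda's spectral sequence \cite{Toda}. Our main tool is the Tate-valued Frobenius of Nikolaus and Scholze \cite{NS}. Taking residues of total Steenrod powers goes back to Singer \cite{Singer}, and translating classes by a central subgroup goes back to Broto and Henn \cite{BH}. Totaro \cite{Totaro} gave earlier examples of semidirect products of a torus and a finite group whose spectral sequence does not degenerate.

We do not claim that $r(p)$ is optimal, and our estimates do not reach the primes $2$ and $3$.

\begin{question}
For which $n$ does \eqref{eq:ext} split as graded rings when $G=PU_n$?
\end{question}

\subsection*{Organisation}
Section~\ref{s:weight} compares the cochains of $BT$ and of $K(\Z,3)$ after Tate constructions. Sections~\ref{s:residue}, \ref{s:class} and \ref{s:rigid} carry out the three steps above, and Section~\ref{s:rigid} ends with the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:formal} is proved in the appendix.

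\section{The weight filtration and its Tate constructions}\label{s:weight}

From now on $p$ is an odd prime and $k=\F_p$. Cochains and cohomology have coefficients in $k$ unless we say otherwise. We regard cochain complexes as spectra, write $H^q(Y)=\pi_{-q}Y$, and take group actions to be homotopy coherent. We write $H^*(\Gamma)$ for $H^*(B\Gamma)$.

\subsection{The weight filtration}
Recall that
\[S\coloneqq H^*(K(\Z,3))=\Lambda[x_0,x_1,\dots]\otimes k[y_1,y_2,\dots],\]
where $x_0$ is the fundamental class, $x_i=P^{p^{i-1}}x_{i-1}$ and $y_i=\beta x_i$. The total reduced power of $y_1$ is $y_1+y_2+y_1^p$. We give $x_i$ and $y_i$ \emph{weight} $p^i$, and \emph{length} $1$ and $2$ respectively. The degree of a monomial is twice its weight plus its length.

For a finite set $\Omega$, consider the bar construction for the diagonal action of $BS^1$ on $(BS^1)^\Omega$, and put
\[M_{\le w}(\Omega)\coloneqq\Tot\,\tau^{\le2w}C^*\bigl((BS^1)^\Omega\times(BS^1)^\bullet\bigr).\]
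This is a filtered $E_\infty$-algebra over $k$, functorial in $\Omega$. For an interval $I=[w',w]$ of non-negative integers let $M_I=M_{\le w}/M_{\le w'-1}$, and let $M_w=M_{[w,w]}$. Then $M_w(\Omega)$ is the weight $w$ part of the cobar complex for the translation action of $\mathbb G_a$ on $k[v_i:i\in\Omega]$, shifted by $2w$.

If $\Omega\neq\emptyset$, this module is cofree and
\[M_{\le w}(\Omega)=\tau^{\le2w}C^*(BT_\Omega),\qquad T_\Omega\coloneqq(S^1)^\Omega/S^1.\]
We write $R(\Omega)=H^*(BT_\Omega)$ and $R_w(\Omega)=H^{2w}(BT_\Omega)$.

If $\Omega=\emptyset$, we obtain a filtration of $C^*(K(\Z,3))$. The ring $H^*(\mathbb G_a,k)$ is free graded commutative on classes whose weights and cohomological degrees are the weights and lengths of the $x_i$ and $y_i$ \cite[I.4.27]{Jantzen}. Counting dimensions, we see that the spectral sequence of the filtration degenerates. For degree reasons $x_i$ and $y_i$ lie in filtration $p^i$. Hence $S_I\coloneqq H^*(M_I(\emptyset))$ has as a basis the monomials with weight in $I$.

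For $\Omega\ne\emptyset$, let $Q_I(\Omega)$ be the cofibre of $\iota\colon M_I(\emptyset)\to M_I(\Omega)$. A monomial of weight $w>0$ has length between $1$ and $1+2\lfloor w/p\rfloor$, so
\begin{equation}\label{eq:amp}
Q_0=0,\qquad H^q(Q_w)=0\quad\text{unless }2w\le q\le2w+2\lfloor w/p\rfloor.
\end{equation}

\subsection{The Frobenius}
Let $V=H\times D$ be an elementary abelian $p$-group, with $|H|=p^h>1$. A free $V$-set has the form $\Omega=H\times\Omega'$ for a free $D$-set $\Omega'$. For a spectrum $Y$ with $H$-action, let $Y^{\tau H}$ denote the geometric fixed points of the associated Borel complete $H$-spectrum. If $Y$ is a complex of $kH$-modules then $Y^{\tau H}=Y^{hH}[e_H^{-1}]$, where $e_H$ is the Euler class of the reduced complex regular representation. If $|H|=p$ then $Y^{\tau H}$ is the Tate construction $Y^{tH}$.

There is a natural multiplicative diagonal $Y\to(Y^{\otimes H})^{\tau H}$; see \cite[Appendix B]{HHR} and \cite[III.1]{NS}. Following it by multiplication gives a $D$-equivariant map of filtered rings
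\[\varphi\colon M_{\le w}(\Omega')\to M_{\le p^hw}(\Omega)^{\tau H},\]
which is semilinear over its weight zero part $\varphi\colon k\to k^{\tau H}$. It sends a class of degree $2$ to its Evens norm divided by $e_H$.

Suppose that $H=C$ has order $p$. Choose a generator $a\in H^1(C)$, and put $u=\beta a$ and $\zeta=u^{1-p}$. Then $\varphi\colon k\to k^{tC}$ is the total Steenrod operation \cite[IV.1]{NS}:
\begin{equation}\label{eq:St}
\varphi(x)=\sum_i(-\zeta)^i\bigl(P^ix\pm au^{-1}\beta P^ix\bigr).
\end{equation}
We write $\ol\varphi(x)=\sum_i(-\zeta)^iP^ix$. In particular
\begin{equation}\label{eq:Y}
\varphi(y_1)=-\zeta^pY,\qquad\text{where}\quad Y\coloneqq y_2-y_1\delta,\quad\delta\coloneqq\zeta y_1^{p-1}+\zeta^{-p}.
\end{equation}

\begin{lemma}\label{lem:frob}
Let $b$ run over the monomials in $x_0,\dots,x_{h-1},y_1,\dots,y_h$, and let $I_b=\{i\ge0:\wt(b)+p^hi\in I\}$. The maps $\lambda\otimes x\mapsto\lambda\, b\,\varphi(x)$ define a $D$-equivariant equivalence
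\[\bigoplus_b\ k^{\tau H}\otimes_{\varphi}M_{I_b}(\Omega')[-\deg b]\xra{\ \simeq\ }M_I(\Omega)^{\tau H},\]
natural in $I$ and in $\Omega'$, which may be empty. Hence the same holds with $Q$ in place of $M$.
\end{lemma}

\begin{proof}
It suffices to treat $I=\{w\}$. Filter both sides by cosimplicial degree, shifting the filtration on the summand $b$ by the length of $b$. These filtrations are finite.

In cosimplicial degree $s$, the object $M_w(\Omega)$ is a shift of the permutation module on the monomials of degree $w$ in the $v_i$ and in $s$ further variables $t_1,\dots,t_s$. The functor $(-)^{\tau H}$ kills the non-trivial orbits. The fixed monomials are the monomials in the $t_i$ and in $N_j=\prod_{g\in H}v_{g,j}$, for $j\in\Omega'$. Modulo the other monomials, translation by $t$ sends $N_j$ to $N_j+t^{p^h}$. On associated graded objects we have $\varphi(v_j)=N_j/e_H$ and $\varphi(t_i)=t_i^{p^h}/e_H$.

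Let $\mathrm{Fr}$ be the $p^h$-power endomorphism of $\mathbb G_a$. Up to units, the map of $E_2$-pages is therefore the tensor product of $H^*(k^{\tau H})$ with the map
\[\bigoplus_bH^*(\mathbb G_a,k[v_j])\to H^*(\mathbb G_a,\mathrm{Fr}^*k[v_j]),\qquad x\mapsto b\cdot\mathrm{Fr}^*x.\]
The classes $b$ restrict to a basis of the cohomology of the kernel of $\mathrm{Fr}$ \cite[I.4.27]{Jantzen}. So this map is an isomorphism, by the Leray--Hirsch argument in the Hochschild--Serre spectral sequence.
\end{proof}

Via $\varphi$, the ring $k^{\tau H}$ is a free $k$-module on any homogeneous basis of its cohomology. It follows that
\begin{equation}\label{eq:E}
E_H\coloneqq H^*\bigl((k^{\tau H})^{hD}\bigr)=\prod_sH^{*-s}(k^{\tau H})\otimes\varphi H^s(D).
\end{equation}
This is the exterior algebra on $H^1(H)\oplus\varphi H^1(D)$ over a ring concentrated in even degrees.

\subsection{Nilpotence}
Let $\mathcal F_h$ be the family of subgroups of $V$ of order at most $p^h$. For a spectrum $Y$ with $V$-action put $L_h(Y)=(\widetilde E\mathcal F_h\wedge F(EV_+,Y))^V$. Then $L_0(Y)=Y^{tV}$, the spectrum $L_h(Y)$ vanishes for large $h$, and isotropy separation \cite{GM} gives cofibre sequences
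\begin{equation}\label{eq:iso}
\bigoplus_{|H|=p^h}(Y^{\tau H})_{h(V/H)}\to L_{h-1}(Y)\to L_h(Y).
\end{equation}
We abbreviate $L_1$ to $L$. We say that $\Lambda^c$ \emph{kills} an $H^*(V)$-module if all products of $c$ elements of $H^1(V)$ act as zero on it. Define non-decreasing functions recursively by $c(w)=\sum_{h\ge1}c_h(w)$ and $c'(w)=\sum_{h\ge2}c_h(w)$, where
\[c_h(w)=\begin{cases}h+1+2\lfloor w/p^{h+1}\rfloor+c(\lfloor w/p^h\rfloor)&\text{if }p^h\le w,\\0&\text{if }p^h>w.\end{cases}\]
Thus $c(w)=0$ for $w<p$, and $c(w)=2$ for $p\le w<p^2$. It follows that
\begin{equation}\label{eq:c}
c(\lfloor w/p\rfloor)\le7+2\lfloor w/p^3\rfloor,\qquad c'(w)\le9+2\lfloor w/p^3\rfloor\qquad\text{for }w<p^4.
\end{equation}
The point of the next lemma is that these bounds do not depend on the rank of $V$.

\begin{lemma}\label{lem:nil}
Let $\Omega$ be a non-empty finite free $V$-set and let $I\subseteq[0,w]$ be an interval.
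\begin{enumerate}
\item If $I$ has at most $p$ elements, then $\Lambda^{c(w)}$ kills $H^*(Q_I(\Omega)^{tV})$.
\item If $I$ has at most $p^2$ elements, then $\Lambda^{c'(w)}$ kills $H^*(L(Q_I(\Omega)))$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $w$, for all $V$ at once. By \eqref{eq:iso}, it suffices to show that $\Lambda^{c_h(w)}$ kills the cohomology of $(Q_I^{\tau H})_{hD}$ whenever $I$ has at most $p^h$ elements. In that case each $I_b$ has at most one element. So $Q_I^{\tau H}$ is a sum of shifts of objects $k^{\tau H}\otimes_\varphi Q_j(\Omega')$ with $j\le w/p^h$. If $p^h>w$, these vanish.

Otherwise, consider the norm map $H^*((Q_j)_{hD})\to H^*(Q_j^{hD})$. Its image lies in the range of degrees in \eqref{eq:amp}, and so is killed by products of $1+2\lfloor j/p\rfloor$ elements of $H^1(D)$. Its kernel is a quotient of $H^*(Q_j^{tD})$, and so is killed by products of $c(j)$ such elements, by induction. Hence products of $c_h(w)-h$ elements of $\varphi H^1(D)$ act as zero on the cohomology of $(Q_I^{\tau H})_{hD}$. The ring $H^*(V)$ acts through $E_H$. By \eqref{eq:E}, a product of $c_h(w)$ odd elements of $E_H$ lies in the ideal generated by those products.
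\end{proof}

\section{A residue theorem for $H^*(T\rtimes V)$}\label{s:residue}

In this section $V$ has rank $r\ge2$, and $\Omega$ is a free $V$-set with $n>0$ elements. Thus $T=T_\Omega$ is a maximal torus of $PU_n$ and $V\subset W$. We put $\Gamma=T\rtimes V$.

Fix a generator $\vol$ of $\Lambda^rH^1(V)$. For each subgroup $C$ of order $p$, choose a complement $D$ and a class $a\in H^1(V)$ with kernel $D$. Define $\vol_D\in\Lambda^{r-1}H^1(D)$ by $\vol=a\vol_D$, and let $\gamma_C\in C$ be the element with $a(\gamma_C)=1$. The objects $D,a,u,\zeta,\Omega'$ all depend on $C$, but we suppress this from the notation.

\subsection{The residue theorem}
The case $h=1$ of \eqref{eq:iso} is a cofibre sequence
\begin{equation}\label{eq:global}
\bigoplus_C(Y^{tC})_{hD}\xra{\ \alpha\ }Y^{tV}\to L(Y).
\end{equation}
For each $C$, taking geometric $C$-fixed points and Borel completing maps \eqref{eq:global} to the norm sequence
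\begin{equation}\label{eq:local}
(Y^{tC})_{hD}\to(Y^{tC})^{hD}\to(Y^{tC})^{tD},
\end{equation}
by the projection on the first term. We write $\partial$ for both boundary maps. If $V$ acts trivially on $Y$, there is a fold map $(Y^{tC})_{hD}\to Y^{tC}$. For a class $\theta$ on its source, let $\res(\theta)$ be the coefficient of $au^{-1}$ in the image of $\theta$.

\begin{lemma}\label{lem:dual}
Let $Y=k$. Then $\alpha((\theta_C)_C)=0$ if and only if $\sum_C\res(g\theta_C)=0$ for all $g\in H^*(V)$.
\end{lemma}

\begin{proof}
The composite of $\alpha$ with $k^{tV}\to k_{hV}[1]$ is induced by the maps $k^{tC}\to k_{hC}[1]$. So in degree $-1$ the map $\alpha$ is $\sum_C\res$, for a suitable identification $\wh H^{-1}(V)=k$. The map $\alpha$ is $\wh H^*(V)$-linear, and the product into $\wh H^{-1}(V)$ is a perfect pairing. Since $r\ge2$, the classes of negative degree in $\wh H^*(V)$ are killed by powers of $u$. They therefore act as zero on the source of $\alpha$.
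\end{proof}

\begin{lemma}\label{lem:div}
Let $\iota\colon P\to P'$ be a map of graded modules over a graded commutative $k$-algebra $E$. Suppose that products of $c$ odd elements of $E$ kill the kernel and cokernel of $\iota$, and that $r\ge2c+1$. For odd elements $a_1,\dots,a_r$ and $x\in P'$, the element
\[\Theta(a_1,\dots,a_r;x)\coloneqq a_1\cdots a_i\,\iota^{-1}(a_{i+1}\cdots a_rx)\in P\]
is independent of the preimage and of $i\in[c,r-c]$. It is natural in $\iota$, it is alternating and $E^{\mathrm{even}}$-multilinear in the $a_j$, and $\Theta(a_1,\dots,a_r;\iota x)=a_1\cdots a_rx$.
\end{lemma}

\begin{proof}
The hypothesis shows that a preimage exists and that its choice is irrelevant. A preimage for $i+1$, multiplied by $a_{i+1}$, is a preimage for $i$. Any two adjacent arguments lie on the same side of $\iota^{-1}$ for $i=c$ or for $i=c+1$, so $\Theta$ is alternating. The remaining assertions are clear.
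\end{proof}

Assume now that
\begin{equation}\label{eq:hyp}
w<p^4\qquad\text{and}\qquad r\ge19+4\lfloor w/p^3\rfloor.
\end{equation}
Let $J\subseteq[0,w/p]$ be an interval with at most $p$ elements, and choose a basis $a_2,\dots,a_r$ of $H^1(D)$ with product $\vol_D$. By \eqref{eq:c} and Lemmas~\ref{lem:nil}(1) and~\ref{lem:div}, we obtain a map
\[\Theta_D\colon H^*(M_J(\Omega')^{tD})\to\wh H^*(D)\otimes S_J.\]
Let $\ell_C\colon H^*(M_J(\Omega')^{tD})\to S_J$ be its component along $\wh H^{-1}(D)=H_0(D)=k$. The map $\ell_C$ raises degrees by $r$ and is natural in $J$.

A class $F\in H^*(M_I(\Omega)^{tV})$ has an image $F_C\in H^*((M_I(\Omega)^{tC})^{hD})$. By Lemma~\ref{lem:frob}, there is a unique expansion
\begin{equation}\label{eq:exp}
F_C=\sum_{\epsilon,j,b}a^\epsilon u^j\,b\,\varphi(F_{C,\epsilon,j,b}),\qquad F_{C,\epsilon,j,b}\in H^*(M_{I_b}(\Omega')^{hD}),
\end{equation}
where $\epsilon\in\{0,1\}$, $j\in\Z$, and $b$ is a monomial in $x_0$ and $y_1$. We write $\Res$ for the coefficient of $u^{-1}$ in a Laurent polynomial.

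\begin{theorem}\label{thm:residue}
Assume \eqref{eq:hyp}, and let $I\subseteq[0,w]$ be an interval with at most $p^2$ elements. Then every homogeneous $F\in H^*(M_I(\Omega)^{tV})$ satisfies
\[\sum_C\sum_{j,b}\pm\Res\Bigl(u^j\,b\ \ol\varphi\bigl(\ell_C(F_{C,0,j,b})\bigr)\Bigr)=0\quad\text{in }S_I.\]
The signs depend only on the parities of the degrees of $F$ and $b$.
\end{theorem}

\begin{proof}
Put $c=9+2\lfloor w/p^3\rfloor$. By Lemma~\ref{lem:nil}(2), we can apply Lemma~\ref{lem:div} to $L(\iota)$ and to a basis of $H^1(V)$ with product $\vol$. This gives a class
\[\Theta(F)\in H^*(L(M_I(\emptyset)))=H^*(L(k))\otimes S_I.\]
Since $\alpha\partial=0$, Lemma~\ref{lem:dual} gives $\sum_C\res(\partial\Theta(F)_C)=0$, where $\Theta(F)_C$ is the image of $\Theta(F)$ in the last term of \eqref{eq:local}.

We compute this image. As a $k$-module via $\varphi$, the ring $k^{tC}$ has one generator in each degree, and the complexes $M_{I_b}$ and $Q_{I_b}$ are bounded. So the sums in Lemma~\ref{lem:frob}, indexed by the elements $a^\epsilon u^jb$, are also products, and their Tate cohomology for $D$ embeds in the product of the Tate cohomologies of the summands. By Lemma~\ref{lem:nil}(1), \eqref{eq:E} and \eqref{eq:c}, products of $c$ odd elements of $E_C$ therefore kill $H^*((Q_I^{tC})^{tD})$. Hence Lemma~\ref{lem:div} applies to $(\iota^{tC})^{tD}$ over the ring $E_C$, and by naturality $\Theta(F)_C=\Theta(a,a_2,\dots,a_r;F_C)$.

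By \eqref{eq:St}, $\varphi(a_i)-a_i$ is the product of $a$ with an even element. So we may replace each $a_i$ by $\varphi(a_i)$. These classes act termwise on \eqref{eq:exp}, and we find
\[\Theta(F)_C=\sum_{j,b}\pm\,a\,u^j\,b\,\varphi\bigl(\Theta_D(F_{C,0,j,b})\bigr).\]
The boundary and fold maps commute with $\varphi$, and they turn $\Theta_D$ into $\ell_C$. Since $a\varphi(x)=a\ol\varphi(x)$, the formula follows.
\end{proof}

\subsection{The polynomials $\Psi_C(F)$}
We regard $\ft=T[p]=k^\Omega/k$ as an affine space, with coordinate ring $R(\Omega)$. The fixed points of a subgroup $H\subseteq V$ of order $p^h$ are the functions
\begin{equation}\label{eq:fixed}
(g,j)\mapsto\chi(g)+z_j\quad\text{on }\Omega=H\times\Omega',\qquad\chi\text{ additive},
\end{equation}
modulo constants. Hence $\dim\ft^H=h+n/p^h-1$. Let $\cO_C$ be the coordinate ring of $\ft^C$. Then $\cO_C=R(\Omega')[y]$, where $y=\pm\chi(\gamma_C)$ is a $D$-invariant linear form.

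Restriction to $C\times T[p]^C$, modulo nilpotent classes, is a ring homomorphism $H^*(T\rtimes C)\to\cO_C[u]$. We have $\wh H^{-1}(C,T)\cong\wh H^0(C,S^1)=0$. So for each $t\in T[p]^C$, the automorphism of $C\times T[p]^C$ which fixes $T[p]^C$ and sends $\gamma_C$ to $t\gamma_C$ is conjugation by an element of $T$. The invariants of these automorphisms are generated by $u$ and the elements $\wp(v)=v^p-u^{p-1}v$, for $v\in\cO_C$ linear. Hence the restriction of a class $F$ is obtained from a unique polynomial
\[\Psi_C(F)\in\cO_C[u]\]
by the substitution $v\mapsto\wp(v)$. We give $u$ weight $1$ and the linear forms in $\cO_C$ weight $p$. Then $\Psi_C$ is a ring homomorphism which sends $H^{2w}$ to weight $w$.

Put $\psi_C=\Psi_C|_{u=0}$. Writing $\xi^{(p)}$ for the image of a point $\xi$ under Frobenius, we have
\begin{equation}\label{eq:psi}
F|_T(\xi)=\psi_C(F)(\xi^{(p)})\qquad\text{for }\xi\in\ft^C.
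\end{equation}
In particular $\psi_C(F)$ depends only on $F|_T$.

The commutator pairing of the central extension of $C\times T[p]^C$ by $S^1$ is $\pm a\wedge y$. So $y_i$ restricts to $uy^{p^i}-u^{p^i}y$, for a choice of the sign of $y$ which is the same for all $C$. We make this choice. Using the description of $\varphi$ by Evens norms, we obtain
\begin{equation}\label{eq:Psi}
\begin{gathered}
\Psi_C(y_1)=uy,\qquad\Psi_C(y_2)=uy^p+u^{p^2-p+1}y,\\
\Psi_C(\varphi(x))=(-\zeta)^ix\quad\text{for }x\in R_i(\Omega').
\end{gathered}
\end{equation}

\subsection{The relation}
Until the appendix, we assume that $p\ge5$ and $r=r(p)$. Let $e=4,3,2$ for $p=5,7,11$, and let $e=1$ for $p\ge13$. Put
\[m=ep-1,\qquad d=p(3p-2)+p^2m=ep^3+2p^2-2p.\]
Then $r=2m$ and $\lfloor d/p^3\rfloor=e$, so \eqref{eq:hyp} holds for $w=d$. Let
\[\lambda_C\colon R_{pm}(\Omega')^D\to\wh H^0(D,R_{pm}(\Omega'))=H^{2pm}(M_{pm}(\Omega')^{tD})\to k\]
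be given by the coefficient of $y_1^m$ in $\ell_C$. It vanishes on the image of the transfer $\tr_D=\sum_{g\in D}g$. We use square brackets to denote coefficients.

\begin{corollary}\label{cor:relation}
Every $F\in H^{2d}(\Gamma)$ satisfies
\[\sum_C\lambda_C\bigl([u^{p(p-1)}y^{2p-1}]\,\Psi_C(F)\bigr)=2\sum_C\lambda_C\bigl([u^0y^{3p-2}]\,\Psi_C(F)\bigr).\]
\end{corollary}

\begin{proof}
We have $H^{2d}(\Gamma)=H^{2d}(M_{\le d}(\Omega)^{hV})$. Expand $F_C$ as in \eqref{eq:exp}, and apply Theorem~\ref{thm:residue} with $I=[d-p(p-1),d]$. We extract the coefficient of
\[\mu=y_2^{m-p+2}\,y_1^{p^2-1},\]
which has weight $d-p(p-1)$. The ideal generated by the $x_i$ is stable under the reduced powers, so we may work modulo this ideal. In particular $b=y_1^l$ for some $l$.

A coefficient $x=F_{C,0,j,b}$ of degree $2q$ lies in ordinary equivariant cohomology, and so it comes from $M_{\le q}(\Omega')$. Therefore the monomials in $\ell_C(x)$ have weight at most $q$. They have degree $2q+r$, so they are products of at least $m$ of the $y_i$. They also have weight at most $d/p-l=pm+3p-2-l$. Since $p^2-p>3p-2$, the only possibilities are $y_1^m$, $y_1^{m+1}$ and $y_1^{m+2}$.

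By \eqref{eq:Y}, we must find the terms involving $\mu$ in $y_1^lY^{m+i}$, for $i=0,1,2$ and $l\le3p-2-pi$. The coefficient of $y_2^{m-p+2}$ is
\[\binom{m+i}{m-p+2}\,y_1^l\,(-y_1\delta)^{p-2+i}.\]
For $i=1$ the binomial coefficient vanishes, since $p$ divides $m+1$ and does not divide $m-p+2$. For $i=2$ we have $(y_1\delta)^p=\zeta^py_1^{p^2}+\zeta^{-p^2}y_1^p$ and $l\le p-2$, so $y_1^{p^2-1}$ does not occur. For $i=0$ the binomial coefficient is a unit, and
\[(y_1\delta)^{p-2}=\sum_s\binom{p-2}{s}\,\zeta^{p-2-(p+1)s}\,y_1^{p(p-2)-(p-1)s}.\]
Thus $\mu$ occurs only for $(l,s)=(2p-1,0)$ and $(l,s)=(3p-2,1)$, with coefficients in the ratio $1:-2$.

In both cases $x$ has degree $2pm$. This determines $j$, and the term involving $\mu$ is then a multiple of $u^{-1}$. By naturality, the coefficient of $y_1^m$ in $\ell_C(x)$ is $\lambda_C(x|_{T_{\Omega'}})$. By \eqref{eq:Psi}, $(-1)^{pm}x|_{T_{\Omega'}}$ is the coefficient of $u^{p(p-1)}y^{2p-1}$ in $\Psi_C(F)$ in the first case, and that of $u^0y^{3p-2}$ in the second.
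\end{proof}

\section{An invariant with non-zero residue}\label{s:class}

We now extend scalars to an algebraic closure $\ol k$, without changing the notation for $\ft$, $\cO_C$, $\Psi_C$, $\psi_C$ and $\lambda_C$. Let
\[K\subseteq\ol k[\ft]^W\]
be the image of $H^*(BPU_n;\Z)\otimes\ol k$. By the Becker--Gottlieb transfer \cite{BG}, $K$ is also the image of $H^*(BN;\Z)\otimes\ol k$; see \cite[Section 1.1]{CG}.

Suppose that $\chi$ in \eqref{eq:fixed} is injective, and that the $z_j$ are $k$-linearly independent modulo $\chi(H)$. Then the $n$ values of the function are distinct. Since $p$ is odd, the only translations which preserve the set of values are those by $\chi(H)$. So this point of $\ft^H$ has stabilizer exactly $H$ in $W$. We fix such a point $z\in\ft^V$.

\begin{proposition}\label{prop:class}
There is an element $\Phi\in K$ such that, for every $C$,
\[\psi_C(\Phi)(z^{(p)}+\xi)\equiv y^{3p-2}g_C+\kappa_C\,y^{d/p}\]
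modulo $\tr_D\cO_C$ and terms of degree greater than $d$ in $\xi$. Here $\kappa_C\in\ol k$, and $g_C\in R_{pm}(\Omega')^D$ satisfies $\lambda_C(g_C)=1$.
\end{proposition}

\begin{proof}
\emph{Step 1: the polynomials $g_C$.}
A basis of $D$ defines a map from the torus $B\Z^{r-1}$ to $BD$. Let $[D]\in H_{r-1}(D)$ be the image of the fundamental class, and let $t_D\in\wh H^{-r}(D)$ be the class with boundary $[D]$. We choose the basis so that $\vol_Dt_D=1$ in $\wh H^{-1}(D)=k$.

The class $t_Dy_1^m\in H^{2pm}(M_{\le pm}(\Omega')^{tD})$ lifts to a class $\tilde g_C$ on $M_{\le pm}(\Omega')^{hD}$, because the homotopy orbits have no cohomology in degree $2pm+1$. Let $g_C$ be the restriction of $\tilde g_C$ to $T_{\Omega'}$. The last assertion of Lemma~\ref{lem:div} gives $\lambda_C(g_C)=1$.

We note two further facts. The torus is framed, so $[D]$ is stably spherical, and hence $\partial\varphi(t_D)=[D]$. Each $v\in\beta H^1(D)$ vanishes on the torus, so $vt_D=0$. Since $\varphi(v)=v(1-\zeta v^{p-1})$ is a unit multiple of $v$ in $E_C$, it follows that $v\varphi(t_D)=0$.

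\smallskip\noindent
\emph{Step 2: classes on $L(\Z)$.}
With $\delta$ and $Y$ as in \eqref{eq:Y}, put
\[\phi(u,y_1)=u^{-p}y_1^p\,\delta^2,\qquad\phi\,Y^m=\sum_jP_j(y_1,y_2)\,u^j.\]
Since $d\delta/du=u^{-p}y_1^{p-1}$, the Laurent polynomial $\phi Y^m$ is $d\delta/du$ times a polynomial in $\delta$. The residue of $\delta^i\,d\delta$ vanishes for all $i\ge0$, in any characteristic. Hence $P_{-1}=0$. So if $P_j\ne0$, then $-j-1$ is a non-zero multiple of $p-1$, and
\[-j-1\le(m+3)(p-1)<r(p-1).\]

For such $j$, let $\theta_j=(u^j[D])_C$. We claim that $\alpha(\theta_j)=0$. In Lemma~\ref{lem:dual} we need only consider $g=\vol\cdot f$, where $f$ is a homogeneous polynomial on $V$ of degree $-j-1$. For this $g$ the sum of residues is
\[\pm\sum_Cf(\gamma_C)=\mp\sum_{v\in V}f(v)=0,\]
because $0<\deg f<r(p-1)$. This proves the claim.

The class $\theta_j$ is defined integrally and has odd degree, and $\wh H^{\mathrm{odd}}(V;\Z)$ injects into $\wh H^{\mathrm{odd}}(V)$. So there are classes $\tilde\theta_j\in H^{2j-r}(L(\Z))$ with $\partial\tilde\theta_j=\theta_j$. The image of $\tilde\theta_j$ in $H^*((k^{tC})^{tD})$ has the form $u^j\varphi(t_D)+\rho_{j}$, where $\rho_j$ comes from $E_C$.

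\smallskip\noindent
\emph{Step 3: a class on $B\Gamma$.}
Let $u_1,\dots,u_r$ be a basis of $H^2(V;\Z)$. The number $t=y(z)$ is the value at $\gamma_C$ of a homomorphism $V\to\ol k$ which does not depend on $C$. So there are $s_1,\dots,s_r\in\ol k$ such that the class
\[\eta_i=\sum_l\bigl(s_l^{p^i}u_l-s_lu_l^{p^i}\bigr)\]
is congruent modulo $\beta H^1(D)$ to $\ol\eta_i=ut^{p^i}-u^{p^i}t$, for every $C$. Direct substitution shows that $Y$ is unchanged when $y_i$ is replaced by $y_i-\ol\eta_i$ for $i=1,2$. Consider the inhomogeneous expression
\[\widetilde G=\sum_j\tilde\theta_j\,P_j(y_1-\eta_1,\,y_2-\eta_2).\]
Call half the degree minus the weight the \emph{excess}, where $u$, the $u_l$ and the $\tilde\theta_j$ lie in filtration $0$. The terms of $\phi$ have excess at least $0$, and the terms of $Y$ and $\eta_i$ have excess at least $1$. The class $y_i$ has excess $1$, and $\tilde\theta_j$ has excess $j-m$. Hence all terms of $\widetilde G$ have excess at least $0$. The component $\widetilde G_w$ of degree $2w$ therefore defines a class on $L(M_{\le w}(\Omega))$.

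By Steps 1 and 2, the image of $\widetilde G_w$ in the cohomology of $(M_{\le w}(\Omega)^{tC})^{tD}$ is the image of the component of degree $2w$ of
\begin{equation}\label{eq:Gloc}
\phi(u,y_1-\ol\eta_1)\,(-\zeta^{-p})^m\varphi(\tilde g_C)+\sum_j\rho_j\,P_j(y_1-\eta_1,\,y_2-\eta_2).
\end{equation}
That component is a class on $(M_{\le w}(\Omega)^{tC})^{hD}$. It follows that $\partial\widetilde G_w=0$.

We need this integrally. Let $M^\Z_{\le w}=\tau^{\le2w}C^*(BT;\Z)$, and let $\mathbb W$ be the ring of Witt vectors of $\ol k$. The class $y_i$ is the reduction of an integral Bockstein which vanishes on $BT$, and so of a class on $(M^\Z_{\le p^i})^{hV}$. Hence $\widetilde G_w$ lifts to $H^{2w}(L(M^\Z_{\le w}))\otimes\mathbb W$. The cohomology of $((M^\Z_{\le w})^{tC})_{hD}$ is a module over $\wh H^*(C;\Z)$. It is thus killed by $p$, and injects into its mod $p$ analogue. So the lift also has zero boundary, and it comes from $(M^\Z_{\le w})^{tV}$. It then comes from $(M^\Z_{\le w})^{hV}$, because the homotopy orbits have no cohomology in degree $2w+1$. Summing over $w$, we obtain a class $G\in H^*(\Gamma;\Z)\otimes\ol k$.

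In each degree $2w$, the class $G_C$ differs from \eqref{eq:Gloc} by an element in the image of the norm map. In this degree $\psi_C$ depends only on the image in $(M_w(\Omega)^{tC})^{hD}$, and $M_w(\Omega)^{tC}$ is a sum of shifted $D$-modules by Lemma~\ref{lem:frob}. So the difference contributes an element of $\tr_D\cO_C$ to $\psi_C$. By \eqref{eq:Psi}, we have $\Psi_C(y_i-\eta_i)\equiv u(y-t^p)^{p^{i-1}}$ modulo $u^2$. Also $\Psi_C(\rho_j)$ is a scalar multiple of $u^{j-m}$. Therefore
\[\psi_C(G)\equiv(y-t^p)^{3p-2}g_C+\kappa_C(y-t^p)^{d/p}\pmod{\tr_D\cO_C}.\]

\smallskip\noindent
\emph{Step 4: translation.}
We check that $g_C(z^{(p)}+\xi)\equiv g_C(\xi)$ modulo $\tr_D\cO_C$. The group $Z'=T_{\Omega'}[p]^D$ is central in $T_{\Omega'}\rtimes D$. Multiplication by $Z'$ gives a filtered coaction of $H^*(Z')$ on $M(\Omega')$, which induces translation on $R(\Omega')$. The central extension by $S^1$ splits over $Z'$, and its commutator pairing with $Z'$ factors through $D$. So, modulo nilpotent classes of $Z'$, the coaction changes $y_1$ by an element of the ideal generated by $\beta H^1(D)$. This ideal kills $t_D$. Hence the image of $t_Dy_1^m$ in $\wh H^0(D,R(\Omega'))$, which is the class of $g_C$, is invariant under translation by every point of $Z'\otimes\ol k$. The image of $z^{(p)}$ is such a point. Since $y(z^{(p)})=t^p$, we conclude that $\psi_C(G)(z^{(p)}+\xi)$ has the required form.

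\smallskip\noindent
\emph{Step 5: a Weyl group invariant.}
Choose a $V$-invariant polynomial $\pi$ on $\ft$ with value $1$ at $z$ and value $0$ at the other points of $Wz$. Replace $\pi$ by $\pi^{p^i}$, where $i\ge r$ and $p^i>pd$. By the Evens norm \cite{Evens}, the $|V|$-th power of a homogeneous element of $R(\Omega)^V$ is the restriction of an integral class on $B\Gamma$. So $\pi$ now comes from $H^*(\Gamma;\Z)\otimes\ol k$. Transferring from $\Gamma$ to $N$, we see that
\[\Phi=\sum_{g\in W/V}g(\pi\cdot G|_T)\]
lies in $K$. Its Taylor expansion at $z$ agrees with that of $G|_T$ through degree $pd$. The proposition follows from \eqref{eq:psi}.
\end{proof}

\section{Rigidity of multiplicative lifts}\label{s:rigid}

Transfers and Evens norms show that the ring $K$ has the following properties.
\begin{enumerate}
\item[(K1)] It contains $\tr_W(f)$ for every $f\in\ol k[\ft]$.
\item[(K2)] It contains $\sum_{g\in W/C}g\bigl(\prod_{\gamma\in C}\gamma f\bigr)$ for every homogeneous $f\in R(\Omega)$.
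\item[(K3)] It contains $f^{p^i}$ for every $f\in\ol k[\ft]^W$ and all large $i$.
\end{enumerate}
For (K3), take the norm to a Sylow $p$-subgroup of $W$, and then transfer.

\begin{proposition}\label{prop:rigid}
Let $\sigma\colon K\to\cO_C^D[u]$ be a homomorphism of $\ol k$-algebras which preserves weights and satisfies $\sigma|_{u=0}=\psi_C$. Then there are $D$-equivariant rational maps $X_i$ from $\ft^C$ to itself, regular at $z^{(p)}$, such that
\[\sigma(f)(u,\xi)=\psi_C(f)\Bigl(\xi+\sum_{i\ge1}u^{pi}X_i(\xi)\Bigr)\qquad\text{for all }f\in K.\]
\end{proposition}

\begin{proof}
We first show that $\sigma$ factors through $\psi_C(K)$. Let $\mathbb K$ be the field of fractions of $\cO_C$, and let $\mathbb L=\mathbb K(\!(u)\!)$. By (K3), $\ol k[\ft]$ is integral over $K$. So $\sigma$ is evaluation at a point $x\in\ft(\ol{\mathbb L})$ whose coordinates are integral over $\mathbb K[\![u]\!]$. Let $\xi$ be the generic point of $\ft^C$. By \eqref{eq:psi} and (K3), we may move $x$ by an element of $W$ so that its reduction $\ol x$ satisfies $\ol x^{(p)}=\xi$. The stabilizer of $\ol x$ in $W$ is $C$, so the stabilizer of $x$ is either trivial or $C$.

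Suppose that it is trivial. Then $\tr_W(f_0)(x)\ne0$ for some $f_0\in\ol k[\ft]$. For an invariant $f$ we have $f\tr_W(f_0)=\tr_W(ff_0)$, so (K1) gives $f(x)\in\mathbb L$. The map $\ft\to\ft/W$ is a $W$-torsor near $x$. Hence $\mathbb L(x)/\mathbb L$ is a Galois extension, and its group acts on $x$ through a subgroup of $W$. The coordinates of $\ol x$ are purely inseparable over $\mathbb K$, so this subgroup fixes $\ol x$. Thus $[\mathbb L(x):\mathbb L]\le p$. But the residue field of $\mathbb L(x)$ contains $\mathbb K^{1/p}$, which has degree $p^{n/p}>p$ over $\mathbb K$. This is a contradiction. So $x\in\ft^C$, and $\sigma(f)=\psi_C(f)(x^{(p)})$ depends only on $\psi_C(f)$.

Let $U\subset\ft^C$ be the open set of points with stabilizer exactly $C$. The group $\ol W=N_W(C)/C$ acts freely on $U$. We claim that $U\to\Spec\psi_C(K)$ is \'etale. Let $\mathfrak a\subset R(\Omega)$ be the ideal of the union of the $W$-translates of $\ft^C$ other than $\ft^C$. It has no zeros on $U$. For homogeneous $f\in\mathfrak a$, the map $\psi_C$ sends the element in (K2) to $\tr_{\ol W}(f|_{\ft^C})$. So the subring $\psi_C(K)\subseteq\cO_C^{\ol W}$ contains an ideal of $\cO_C^{\ol W}$ with no zeros on $U/\ol W$. The two rings become equal when any element of this ideal is inverted, and the claim follows.

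By the infinitesimal lifting property of \'etale maps, there is a unique series $\xi+\sum_{j\ge1}u^jX'_j(\xi)$, with coefficients regular on $U$, whose substitution into $\psi_C(f)$ gives $\sigma(f)$ for all $f$. Uniqueness shows that the series is $D$-equivariant and homogeneous of weight $p$. Since $\xi$ has weight $p$, this forces $X'_j=0$ unless $p\mid j$.

Finally, $z^{(p)}$ has stabilizer $V$. Near this point the complement of $U$ is therefore the union of the spaces $\ft^H$ with $C\subset H\subseteq V$ and $|H|=p^2$. These have codimension $n/p-n/p^2-1\ge2$ in $\ft^C$. So the maps $X'_j$ are regular at $z^{(p)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $A\subseteq H^*(BPU_n;\Z)$ is a graded subring which maps onto $FH^*(BPU_n)$, and whose torsion elements are all nilpotent. The ring $H^*(BT;\Z)$ is generated by the Chern roots of the adjoint representation, so it is integral over $FH^*(BPU_n)$. It follows that the kernel of $A\otimes\ol k\to K$ consists of nilpotent elements. The ring $\cO_C[u]$ is reduced, so $\Psi_C$ induces a homomorphism $\sigma_C\colon K\to\cO_C^D[u]$. Proposition~\ref{prop:rigid} applies to $\sigma_C$, for every $C$.

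The group $Z=T[p]^V$ is central in $\Gamma$. Pulling back along the multiplication $\Gamma\times Z\to\Gamma$, and evaluating the polynomial part of $H^*(Z)$ at $z$, defines an inhomogeneous operator $\tau_z$ on $H^*(\Gamma)\otimes\ol k$. Since $\wp$ is additive,
\[\Psi_C(\tau_zF)(u,\xi)=\Psi_C(F)\bigl(u,\ \xi+z^{(p)}-u^{p-1}z\bigr).\]
Lift the element $\Phi$ of Proposition~\ref{prop:class} to $A\otimes\ol k$, restrict the lift to $\Gamma$, and apply $\tau_z$. Let $F$ be the component of degree $2d$ of the result. Then $\Psi_C(F)$ is the part of weight $d$ of $\psi_C(\Phi)(z^{(p)}+\wh\xi)$, where
\[\wh\xi=\xi-\mu z+\sum_{i\ge1}\nu^iX_i\bigl(z^{(p)}+\xi-\mu z\bigr),\qquad\mu=u^{p-1},\quad\nu=u^p.\]
This is a $D$-equivariant power series in $\xi,\mu,\nu$ without constant term. Substituting it takes transfers to transfers, on whose coefficients $\lambda_C$ vanishes. It takes terms of degree greater than $d$ to terms of weight greater than $d$. So in Corollary~\ref{cor:relation} we may replace $\Psi_C(F)$ by the part of weight $d$ of $f_C(\wh\xi)$, where
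\[f_C=y^{3p-2}g_C+\kappa_Cy^{d/p}\]
is homogeneous of degree $d/p$.

The coefficient of $u^0y^{3p-2}$ is $g_C$. The number of subgroups $C$ is $(p^r-1)/(p-1)$, which is $1$ modulo $p$. So the right-hand side of Corollary~\ref{cor:relation} equals $2$.

The only monomials in $\mu$ and $\nu$ equal to $u^{p(p-1)}$ are $\mu^p$ and $\nu^{p-1}$. The term in $\mu^p$ comes from $f_C(\xi-\mu z)$ and has weight $d-p$, so it does not contribute. For $\mu=0$, the part of weight $d$ of $f_C(\wh\xi)$ is $f_C(\xi+\nu X)$, where $X=X_1(z^{(p)})$. Its coefficient of $\nu^{p-1}y^{2p-1}$ is
\[\binom{3p-2}{p-1}\,y(X)^{p-1}\,g_C,\]
which vanishes by Lucas' theorem. So the left-hand side of Corollary~\ref{cor:relation} equals $0$. This contradiction proves the theorem.
\end{proof}

\appendix
\section{The cochains of $BT$ are not equivariantly formal}

\begin{proof}[Proof of Theorem~\ref{thm:formal}]
Let $V=(\Z/p)^2$ act freely on a set $\Omega$ with $n$ elements. We use Section~\ref{s:weight}, the sequence \eqref{eq:global} and Lemma~\ref{lem:dual}. Since $c'(p)=0$, Lemma~\ref{lem:nil}(2) shows that $L(\iota)$ is an equivalence on both $M_{\le p}$ and $M_p$.

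Let $[*]\in H_0(D)$ be the class of a point. By \eqref{eq:St}, we have
\[\theta_C\coloneqq au^{-1}\varphi([*]x_0)=au^{-1}[*]\,x_0-au^{-p}[*]\,x_1\ \in\ H^2\bigl((M_{\le p}(\emptyset)^{tC})_{hD}\bigr).\]
This class lies in the kernel of $\iota$, because $M_{\le1}(\Omega')_{hD}$ has no cohomology in degree $3$. There are $p+1$ subgroups $C$. So Lemma~\ref{lem:dual}, applied to the coefficient of $x_0$, shows that $\theta=(\theta_C)_C$ satisfies $\alpha(\theta)\ne0$.

The image $\ol\theta$ of $\theta$ in weight $p$ retains only the term in $x_1$. Since $\sum_Cf(\gamma_C)=0$ for every form $f$ of degree $p-1$ on $V$, we have $\alpha(\ol\theta)=0$. So $\ol\theta=\partial G$ for a class $G$ on $L(M_p(\emptyset))\simeq L(M_p(\Omega))$. As $\iota\ol\theta=0$, the class $G$ comes from $M_p(\Omega)^{tV}$.

Suppose that $M_{\le p}(\Omega)\to M_p(\Omega)$ has an equivariant section. Then $G$ comes from $M_{\le p}(\Omega)^{tV}$. Map a preimage to $L(M_{\le p}(\Omega))\simeq L(M_{\le p}(\emptyset))$, and let $\theta'$ be its boundary. Then $\alpha(\theta')=0$ and $\iota\theta'=0$, and $\theta'$ has image $\ol\theta$ in weight $p$.

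In the decomposition of Lemma~\ref{lem:frob} for $I=[0,p]$, the map $\iota$ is an equivalence on the summands with $b\ne1$, since these involve only $M_0=k$. On the summand $b=1$, the retraction $M_{\le1}(\Omega')\to k$ induced by the map from $\Omega'$ to a point shows that the kernel of $\iota$ lies in $\wh H^*(C)\otimes\varphi(H_*(D)x_0)$. By Lemma~\ref{lem:frob} again, this group injects into weight $p$. Hence $\theta'=\theta$, which contradicts $\alpha(\theta)\ne0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} J.~C. Becker and D.~H. Gottlieb, The transfer map and fiber bundles, \emph{Topology} 14 (1975), 1--12.

\bibitem{BW} D.~J. Benson and J.~A. Wood, Integral invariants and cohomology of $B\mathrm{Spin}(n)$, \emph{Topology} 34 (1995), 13--28.

\bibitem{Borel} A.~Borel, Sur la cohomologie des espaces fibr\'es principaux et des espaces homog\`enes de groupes de Lie compacts, \emph{Ann. of Math.} 57 (1953), 115--207.

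\bibitem{BH} C.~Broto and H.-W. Henn, Some remarks on central elementary abelian $p$-subgroups and cohomology of classifying spaces, \emph{Quart. J. Math.} 44 (1993), 155--163.

\bibitem{CG} D.~Crowley and X.~Gu, On $H^*(BPU_n;\Z)$ and Weyl group invariants, arXiv:2103.03523.

\bibitem{Evens} L.~Evens, A generalization of the transfer map in the cohomology of groups, \emph{Trans. Amer. Math. Soc.} 108 (1963), 54--65.

\bibitem{Fan} F.~Fan, The cohomology of the classifying space of $PU(4)$, arXiv:2405.08256.

\bibitem{FZZZ} F.~Fan, J.~Zha, Z.~Zhang and L.~Zhong, Cohomology of $BPU_n$ and rings of invariants of Weyl groups, arXiv:2407.16297.

\bibitem{Feshbach} M.~Feshbach, The image of $H^*(BG,\Z)$ in $H^*(BT,\Z)$ for $G$ a compact Lie group with maximal torus $T$, \emph{Topology} 20 (1981), 93--95.

\bibitem{GM} J.~P.~C. Greenlees and J.~P. May, Generalized Tate cohomology, \emph{Mem. Amer. Math. Soc.} 113 (1995), no.~543.

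\bibitem{HHR} M.~A. Hill, M.~J. Hopkins and D.~C. Ravenel, On the nonexistence of elements of Kervaire invariant one, \emph{Ann. of Math.} 184 (2016), 1--262.

\bibitem{Jantzen} J.~C. Jantzen, \emph{Representations of algebraic groups}, second edition, Amer. Math. Soc., 2003.

\bibitem{NS} T.~Nikolaus and P.~Scholze, On topological cyclic homology, \emph{Acta Math.} 221 (2018), 203--409.

\bibitem{Singer} W.~M. Singer, Invariant theory and the lambda algebra, \emph{Trans. Amer. Math. Soc.} 280 (1983), 673--693.

\bibitem{Toda} H.~Toda, Cohomology of classifying spaces, in \emph{Homotopy theory and related topics}, Adv. Stud. Pure Math. 9, 1987, 75--108.

\bibitem{Totaro} B.~Totaro, Cohomology of semidirect product groups, \emph{J. Algebra} 182 (1996), 469--475.

\bibitem{Vezzosi} G.~Vezzosi, On the Chow ring of the classifying stack of $\mathrm{PGL}_{3,\mathbb C}$, \emph{J. Reine Angew. Math.} 523 (2000), 1--54.

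\bibitem{Vistoli} A.~Vistoli, On the cohomology and the Chow ring of the classifying space of $\mathrm{PGL}_p$, \emph{J. Reine Angew. Math.} 610 (2007), 181--227.

\end{thebibliography}

\end{document}
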